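\documentclass[11pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\setlist[enumerate]{label=\textit{(\alph*)}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Globally linked pairs on the grid and the reconstruction of random frameworks in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Global rigidity theory describes which distances of a generic framework are determined by its edge lengths, but it does not provide a way to compute them. We study the computational problem in the plane, for an arbitrary graph with $n$ vertices and $m$ edges whose vertices are placed at random points of a $2^B\times 2^B$ grid. The input consists of the exact squared edge lengths.

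Suppose that $B\ge m^{200}$. We give a deterministic polynomial-time algorithm that uses the prime factorizations of these numbers to compute, with high probability, the distance between any two vertices on a common cycle. If the graph is $3$-connected, then the algorithm recovers both the graph and the framework from the unlabeled lengths. In particular, almost every such realization of every globally rigid graph in the plane can be reconstructed in quantum polynomial time. This extends a theorem of Connelly, Gortler and Theran from the line to the plane.

We also give a classical algorithm that reconstructs a random realization of any rigid graph in time $n^{O(\log\log n)}$, on a grid of quasi-polynomial size. Both results rest on an estimate showing that conjugating some, but not all, of the large Gaussian factors of an edge vector almost never produces a linear relation between the edges.
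\end{abstract}

\tableofcontents

\section{Introduction}

A basic problem of distance geometry is to recover a configuration of points from the distances along the edges of a graph. It has two parts: deciding whether the data determine the answer, and finding the answer. Roughly speaking, a pair of vertices is \emph{globally linked in $\RR^d$} if its distance is determined by the edge lengths in every generic $d$-dimensional realization. A graph is \emph{globally $d$-rigid} if all pairs are globally linked.

In the plane, the first part of the problem is now settled. Jackson and Jord\'an~\cite{JJ} characterized the globally $2$-rigid graphs. Building on the stress criterion of Connelly~\cite{Con} and of Gortler, Healy and Thurston~\cite{GHT}, Garamv\"olgyi~\cite{Gar} introduced stress-linked pairs, proved that they are globally linked, and characterized them for $d=2$. Jord\'an and Tanigawa~\cite{JT} then showed that there are no other globally linked pairs in the plane. Uniqueness even survives the loss of the labels: by a theorem of Gortler, Theran and Thurston~\cite{GTT}, the number of vertices and the unordered edge lengths of a generic globally rigid framework determine both the graph and the framework.

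These theorems do not compute the distances whose uniqueness they assert. The worst case is NP-hard by a theorem of Saxe~\cite{Saxe}; see~\cite{AGY} for uniquely realizable instances and~\cite{Bin} for a version on the grid. However, the hard instances are far from generic, and one may hope that typical instances are easy for \emph{every} graph. The efficient algorithms in the plane that we know of need more than global rigidity, such as a trilateration ordering~\cite{Eren,GGTZ} or uniqueness in all higher dimensions~\cite{SY}.

The closest earlier result is one-dimensional. Connelly, Gortler and Theran~\cite{CGT} placed the vertices of a graph with $m$ edges at random integers with about $m^2$ bits. They showed that the configuration can be recovered in polynomial time when the graph is $2$-connected, and that the labels are not needed when it is $3$-connected. On the line, the lengths around a cycle satisfy a linear relation with coefficients $\pm1$, and this relation can be found by lattice reduction, as in the subset sum algorithm of Lagarias and Odlyzko~\cite{LO,Fri}. (See~\cite{GKZ} for related uses of lattice reduction in inference.) In the plane a cycle is flexible, so its lengths satisfy no algebraic relation at all.

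We show that the theorem of~\cite{CGT} nevertheless extends to the plane if we can factor integers. Let the vertices of a graph be placed uniformly at random in a $2^B\times2^B$ grid, where $B\ge m^{200}$. Given the squared edge lengths and their prime factorizations, we compute in polynomial time the distance of every pair of vertices that lies on a cycle. For a $3$-connected graph we recover the graph and the framework from the unlabeled lengths (Theorem~\ref{thm:main}). By Shor's algorithm, the reconstruction problem for globally $2$-rigid graphs can thus be solved in quantum polynomial time on almost all such inputs (Corollary~\ref{cor:quantum}). We also determine the pairs whose distance is the same in all equivalent realizations \emph{on the grid} (Theorem~\ref{thm:linked}). They turn out to be the globally linked pairs of the line.

Our second algorithm is classical. For every rigid graph on $n$ vertices and for $B$ of order $\log^2 n\log\log n$, it reconstructs a random grid realization in expected time $n^{O(\log\log n)}$, factoring included (Theorem~\ref{thm:classical}).

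The starting point of both algorithms is that an edge vector is a Gaussian integer whose norm is known. Factoring the norm determines the vector up to a unit and the conjugation of some of its prime factors. The resulting lists are too long to be passed directly to lattice reduction. We therefore enumerate only the choices for the large primes, and treat the product of the small primes as an unknown coefficient. The difficulty is that lattice reduction may then return relations that mix different choices for the same edge. Our main tool, the \emph{twisting theorem} (Theorem~\ref{thm:twist}), shows that such relations carry no false information. Its proof combines a Fourier expansion with a bilinear exponential sum estimate of Vinogradov type.

Let us state the limits of these results. They require integer coordinates and exact data, so they do not solve the problem for generic real coordinates. The polynomial-time algorithm requires factoring, and the exponent $200$ makes it an asymptotic result. Our methods are specific to the plane. In particular, we do not settle the conjecture of~\cite{Gar} on stress-linked pairs in higher dimensions.

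\section{Preliminaries}

Graphs are simple and have no isolated vertices. We write $G=(V,E)$, $n=|V|$ and $m=|E|$. We put $[t]=\{1,\ldots,t\}$ and $\ee(x)=\exp(2\pi i x)$, and $\log$ denotes the logarithm to base $2$. All implied constants are absolute.

\subsection{Frameworks on the grid}

We identify $\RR^2$ with $\CC$ and $\ZZ^2$ with $\ZZ[i]$. Two realizations $p,p':V\to\CC$ of $G$ are \emph{equivalent} if they have the same edge lengths. For nonadjacent $u,v$, let $\kappa_G(u,v)$ be the maximum number of internally disjoint $u,v$-paths.

We use the following standard facts; see~\cite{Gar,JJ}. A globally $2$-rigid graph on at least four vertices is $3$-connected. A nonadjacent pair that is globally linked in $\RR^2$ has $\kappa_G(u,v)\ge3$. A graph on $n\ge3$ vertices is \emph{rigid} in the plane if its two-dimensional rigidity matroid has rank $2n-3$, and such a graph is $2$-connected. A complete graph on $k\ge2$ vertices has rank $2k-3$.

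Let $B$ be a positive integer, let $N=2^B$, and let
\[\Lambda_N=\{a+bi: a,b\in\{0,\ldots,N-1\}\}.\]
In a \emph{random grid realization} of $G$, the points $p(v)$ are independent and uniform in $\Lambda_N$. All probabilities below refer to the choice of $p$, with $G$ fixed. We orient the edges arbitrarily. For an edge $e$ directed from $u$ to $v$ we put
\[z_e=p(v)-p(u),\qquad \ell_e=|z_e|^2.\]
A \emph{circulation} is a vector $\lambda\in\QQ(i)^E$ whose inflow equals its outflow at each vertex. Every circulation satisfies $\sum_e\lambda_ez_e=\sum_e\lambda_e\bar z_e=0$.

We shall also use that a quadratic form on $\RR^2$ is determined by its values on three pairwise nonparallel vectors.

\subsection{Gaussian integers}

There are at most $9\rho^2$ nonzero Gaussian integers of absolute value at most $\rho$. Given the position of one end of $e$, the vector $z_e$ takes each value with probability at most $N^{-2}$, and $|z_e|<\sqrt2N$. Hence for every nonzero $\delta\in\ZZ[i]$ we have
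\begin{equation}\label{eq:div}
\Pr(z_e\ne0\text{ and }\delta\mid z_e)\le 18/|\delta|^2,
\end{equation}
and the same holds conditionally on the position of one end.

A prime $q\equiv3\pmod4$ remains prime in $\ZZ[i]$. Over a prime $q\equiv1\pmod4$ there are exactly two Gaussian primes $a+bi$ with $a$ positive and odd and $b$ even. We call them \emph{normalized}. They are conjugate to each other, and they can be found in deterministic polynomial time~\cite{Sch}. Let $r(\ell)$ be the number of Gaussian integers of norm $\ell$.

\begin{lemma}\label{lem:norm} \emph{(Vectors of equal length.)}
\begin{enumerate}
\item If $z,z'\in\ZZ[i]$ and $|z|=|z'|\ne0$, then $z=xx'$ and $z'=\varepsilon x\bar x'$ for some $x,x'\in\ZZ[i]$ and some unit $\varepsilon$.
\item Given the position of one end of $e$, the expectation of $r(\ell_e)$ is $O(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textit{(a)} Let $x$ be a greatest common divisor of $z$ and $z'$, and write $z=xx'$, $z'=xy$. Then $x'$ divides $y\bar y$ and is coprime to $y$, so it divides $\bar y$. Since $|x'|=|y|$, we get $y=\varepsilon\bar x'$.

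\textit{(b)} By \textit{(a)}, if $z_e\neq 0$, then $r(\ell_e)$ is at most four times the number of divisors of $z_e$. Now sum \eqref{eq:div} over $0<|\delta|<\sqrt2N$.
\end{proof}

\subsection{Lattice reduction}

A \emph{relation} between $\beta_1,\ldots,\beta_D\in\ZZ[i]$ is a vector $\alpha\in\ZZ[i]^D$ with $\sum_j\alpha_j\beta_j=0$. The following is a standard consequence of the algorithm of Lenstra, Lenstra and Lov\'asz.

\begin{lemma}\label{lem:LLL}
Given $\beta_1,\ldots,\beta_D$ and a positive integer $R$, we can compute in polynomial time a set of relations, each of Euclidean norm at most $2^DR$, whose span over $\QQ$ contains every relation of norm at most $R$.
\end{lemma}
\begin{proof}
The relations form a lattice of rank at most $2D$. Compute a reduced basis $b_1,b_2,\ldots$ of it, with Gram--Schmidt vectors $b_1^*,b_2^*,\ldots$, and keep the basis vectors of norm at most $2^DR$. Let $k$ be the last index with $\|b_k^*\|\le R$, or $0$ if there is none. Every lattice vector of norm at most $R$ lies in the span of $b_1,\ldots,b_k$. For $j\le k$ we have $\|b_j\|\le2^{(k-1)/2}\|b_k^*\|\le2^DR$ by~\cite[Proposition 1.6]{LLL}.
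\end{proof}

\section{Twisted products}

In this section we bound the probability of two kinds of equations between the edge vectors. The first kind is linear over $\RR$, and is easy to handle.

\begin{lemma}\label{lem:linear} \emph{(Linear equations.)}\newline
Fix $\lambda,\mu\in\QQ(i)^E$. Unless both are circulations, the probability that $\sum_e(\lambda_ez_e+\mu_e\bar z_e)=0$ is at most $1/N$.
\end{lemma}
\begin{proof}
The sum equals $\sum_v\big(a_vp(v)+b_v\overline{p(v)}\big)$, where $a_v$ and $b_v$ are the net inflows of $\lambda$ and $\mu$ at $v$. Choose $v$ with $(a_v,b_v)\ne(0,0)$ and fix the other points. The equation then confines $p(v)$ to a line, and a line contains at most $N$ points of $\Lambda_N$.
\end{proof}

The second kind involves a factorization of an edge vector. For $x_1,\ldots,x_t\in\ZZ[i]$ and $S\subseteq[t]$, put
\[x^S=\prod_{j\in S}\bar x_j\prod_{j\notin S}x_j.\]
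A \emph{form} in $t$ variables is an expression $\psi(x)=\sum_{S\subseteq[t]}\gamma_Sx^S$ with coefficients in $\ZZ[i]$. It is \emph{twisted} if $\gamma_S\ne0$ for some $S\notin\{\varnothing,[t]\}$. Thus an untwisted form is a linear combination of the product $x_1\cdots x_t$ and its conjugate.

Intuitively, the value of a twisted form is so unrelated to the product that the other edges cannot compensate for it. The following theorem makes this precise. Note that the functions $\varphi_f$ are arbitrary, and that the coefficients of the forms are not assumed to be bounded.

\begin{theorem}\label{thm:twist} \emph{(Twisting theorem.)}\newline
There is an absolute constant $K$ with the following property. Let $p$ be a random grid realization of $G$, and fix $e\in E$, an integer $t\ge2$ and a real number $L\ge1$. For each edge $f\ne e$, fix a function $\varphi_f:\ZZ[i]\to\ZZ[i]$. For each $h$ in a set $\mathcal H\subseteq\ZZ[i]-\{0\}$, fix a twisted form $\psi_h$ in $t$ variables. Then the probability that there exist $h\in\mathcal H$ and $x_1,\ldots,x_t\in\ZZ[i]$ with $|x_j|>L$ for all $j$ and
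\[z_e=hx_1\cdots x_t,\qquad \psi_h(x)+\sum_{f\ne e}\varphi_f(z_f)=0\]
is at most $(KB)^tL^{-1/10}$.
\end{theorem}

We first treat two factors of bounded size. For a positive integer $r$, let $D_r$ be the set of Gaussian integers whose real and imaginary parts lie in $[-r,r]$. Let us call a real number \emph{$L$-major} if it is within $1/L$ of a fraction with denominator at most $L^{1/5}$. We need the following classical estimate, whose proof is recalled in the appendix.

\begin{lemma}\label{lem:sieve}
Let $L\ge1$, and suppose that $M\in\RR$ is not $L$-major. Let $X$ and $X'$ be sets of at least $L$ consecutive integers each. If $|a_x|,|b_{x'}|\le1$, then
\[\Big|\sum_{x\in X}\sum_{x'\in X'}a_xb_{x'}\ee(Mxx')\Big|\le3L^{-1/10}|X||X'|.\]
\end{lemma}

\begin{lemma}\label{lem:count} \emph{(Counting twisted products.)}\newline
Let $r,r'\ge L\ge1$, let $h\in\ZZ[i]$, let $\psi$ be a twisted form in two variables, and let $U,U':\Lambda_N\to\ZZ[i]$ be arbitrary. The number of solutions $(P,P',x,x')\in\Lambda_N^2\times D_r\times D_{r'}$ of
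\[P-P'=hxx',\qquad\psi(x,x')=U(P)+U'(P')\]
is at most $7L^{-1/10}N^2|D_r||D_{r'}|$.
\end{lemma}
\begin{proof}
Let $\theta$ and $\eta$ range over the unit square in $\CC$. For $w\in\ZZ[i]$, the integral of $\ee(\re(\theta w))$ is $1$ if $w=0$ and is $0$ otherwise. The number of solutions is therefore $\iint T\cdot F\cdot F'\,d\theta\,d\eta$, where
\begin{gather*}
T(\theta,\eta)=\sum_{x,x'}\ee\big(\re(\theta hxx'+\eta\psi(x,x'))\big),\\
F=\sum_P\ee\big(\re(-\theta P-\eta U(P))\big),\qquad
F'=\sum_{P'}\ee\big(\re(\theta P'-\eta U'(P'))\big).
\end{gather*}
For each $\eta$, Parseval's identity gives $\int|F|^2d\theta=\int|F'|^2d\theta=N^2$. By the Cauchy--Schwarz inequality, the number of solutions is at most
\begin{equation}\label{eq:sup}
N^2\int\sup_\theta|T(\theta,\eta)|\,d\eta.
\end{equation}

Write $\psi=c_0xx'+c_1x\bar x'+c_2\bar xx'+c_3\bar x\bar x'$, where $(c_1,c_2)\ne(0,0)$. The phase in $T$ equals $\re(\xi xx'+\nu x\bar x')$, with
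\[\xi=\theta h+\eta c_0+\overline{\eta c_3},\qquad\nu=\eta c_1+\overline{\eta c_2}.\]
The key observation is that $\nu$ does not depend on $\theta$. Let the subscripts $1$ and $2$ on $x,x',\xi,\nu$ denote real and imaginary parts. Then the phase is $\sum_{a,b}M_{ab}x_ax'_b$, where
\[M_{11}=\xi_1+\nu_1,\quad M_{22}=-\xi_1+\nu_1,\quad M_{12}=-\xi_2+\nu_2,\quad M_{21}=-\xi_2-\nu_2.\]

Suppose that some $M_{ab}$ is not $L$-major. After fixing the two coordinates other than $x_a$ and $x'_b$, the phase is $M_{ab}x_ax'_b$ plus a function of $x_a$ plus a function of $x'_b$. Lemma~\ref{lem:sieve} then gives $|T|\le3L^{-1/10}|D_r||D_{r'}|$.

Suppose instead that for some $\theta$ all four entries are $L$-major. Then each of
\[2\nu_1=M_{11}+M_{22},\qquad2\nu_2=M_{12}-M_{21}\]
is within $2/L$ of a fraction with denominator at most $L^{2/5}$. Modulo $1$, the numbers with this property have measure at most $L^{4/5}\cdot4/L=4L^{-1/5}$. The map $\eta\mapsto\nu$ is given by a nonzero integer matrix, so at least one of $2\nu_1$ and $2\nu_2$ is uniformly distributed modulo $1$. Hence this case occurs for a set of $\eta$ of measure at most $4L^{-1/5}$. On this set we use the trivial bound $|T|\le|D_r||D_{r'}|$. The lemma follows from \eqref{eq:sup}.
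\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Fix the positions of all vertices other than the head and tail of $e$, and denote the positions of these two by $P$ and $P'$. No other edge contains both vertices. Thus $-\sum_{f\ne e}\varphi_f(z_f)=U(P)+U'(P')$ for some fixed functions $U,U'$.

Fix also $h\in\mathcal H$ and integers $r_1,\ldots,r_t\ge L$. We claim that the number of solutions $(P,P',x)\in\Lambda_N^2\times\prod_jD_{r_j}$ of
\[P-P'=hx_1\cdots x_t,\qquad\psi_h(x)=U(P)+U'(P')\]
is at most
\begin{equation}\label{eq:tcount}
(7+t)L^{-1/10}N^2\prod_j|D_{r_j}|.
\end{equation}
After renumbering the variables, we may assume that $\psi_h$ has a nonzero coefficient $\gamma_S$ with $1\in S$ and $2\notin S$. Regard $\psi_h$ as a form in $x_1,x_2$. The coefficient of $\bar x_1x_2$ is then a nonzero polynomial of degree $t-2$ in the real and imaginary parts of $x_3,\ldots,x_t$. By the Schwartz--Zippel lemma, it vanishes for at most a fraction $t/L$ of the choices of $x_3,\ldots,x_t$. For each such choice there are at most $N^2|D_{r_1}||D_{r_2}|$ solutions, since $P'$ and $x$ determine $P$. For every other choice we apply Lemma~\ref{lem:count}, with $hx_3\cdots x_t$ in place of $h$. This proves the claim.

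Now suppose that the event in the theorem occurs. Let $r_j$ be the power of two with $r_j/2<|x_j|\le r_j$. There are at most $(B+1)^t$ possibilities for $(r_1,\ldots,r_t)$. For each of them we have $|h|\le\sqrt2N2^t/\prod_jr_j$, which leaves at most $18N^24^t/\prod_jr_j^2$ possibilities for $h$. Since $|D_r|\le9r^2$, summing \eqref{eq:tcount} and dividing by $N^4$ bounds the probability by
\[18(7+t)\big(36(B+1)\big)^tL^{-1/10}.\qedhere\]
\end{proof}

\section{Short relations and reconstruction}\label{sec:short}

Throughout this section we assume that $B\ge m^{200}$. Our failure probabilities will be $O(B^{-1/200})$, so we may also assume that $B$ exceeds any given absolute constant.

\subsection{Candidates for an edge vector}

Put $J=\lfloor0.45\log B\rfloor$ and $R=2^{\lceil B^{0.51}\rceil}$. Call a prime $q$ \emph{large} if $\log q>\lceil B^{0.5}\rceil$, and \emph{huge} if $\log q>B^{0.97}$. Only large primes appear in the algorithm; huge primes are used in its analysis. A positive integer $\ell$ is \emph{good} if
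\begin{enumerate}
\item $\ell$ is not divisible by the square of a large prime,
\item $\ell$ has at most $J$ large prime divisors,
\item the greatest divisor of $\ell$ without large prime factors is at most $2^{B^{0.51}}$, and
\item the greatest divisor of $\ell$ without huge prime factors is at most $2^{B^{0.98}}$.
\end{enumerate}
The next lemma is a routine moment computation, which we defer to the appendix.

\begin{lemma}\label{lem:good}
For each edge $e$, the number $\ell_e$ is good with probability $1-O(B^{-0.01})$.
\end{lemma}

Let $z\in\ZZ[i]$ have good norm $\ell$, and let $q_1>\cdots>q_j$ be the large prime divisors of $\ell$. By \textit{(a)}, each $q_k$ is congruent to $1$ modulo $4$, and exactly one of the two normalized primes over it divides $z$. Denote this prime by $\pi_k$. Then
\begin{equation}\label{eq:factor}
z=a\pi_1\cdots\pi_j,\qquad|a|^2\le2^{B^{0.51}}.
\end{equation}
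The set of \emph{candidates} for $\ell$ is
\[\mathcal B(\ell)=\{\pi^S:S\subseteq[j]\}.\]
It depends only on $\ell$, it has $2^j\le B^{0.45}$ elements, and it can be computed in polynomial time from the factorization of $\ell$. By \eqref{eq:factor}, every Gaussian integer of norm $\ell$ is a candidate multiplied by a coefficient of absolute value at most $2^{B^{0.51}/2}$.

Suppose that all the $\ell_e$ are good. We consider relations $\alpha=(\alpha_{e,\beta})$ between the candidates of all the edges, where $e\in E$ and $\beta\in\mathcal B(\ell_e)$. Such a relation is \emph{short} if all of its entries have absolute value at most $R^2$. Its \emph{edge weights} are
\[w_e(\alpha)=\sum_{\beta\in\mathcal B(\ell_e)}\alpha_{e,\beta}\beta,\]
so that $\sum_ew_e(\alpha)=0$. We allow for short relations among the candidates of a single edge; these have zero edge weights and will do no harm.

\subsection{The short relation theorem}

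\begin{theorem}\label{thm:short} \emph{(Short relations come from circulations.)}\newline
With probability $1-O(B^{-1/200})$, a random grid realization of $G$ has the following properties.
\begin{enumerate}
\item The map $p$ is injective, no two edge vectors are parallel, and every $\ell_e$ is good.
\item For every short relation $\alpha$ there are circulations $\lambda,\mu$ such that
\[w_e(\alpha)=\lambda_ez_e+\mu_e\bar z_e\qquad\text{for all }e\in E.\]
Moreover, $\lambda_e=\mu_e=0$ whenever $\alpha$ vanishes on the candidates of $e$.
\end{enumerate}
\end{theorem}
\begin{proof}
For distinct edges $e,f$, the expression $\im(z_e\bar z_f)$ is a nonzero quadratic polynomial in the coordinates of $p$, so it vanishes with probability at most $2/N$. Two given points coincide with probability $N^{-2}$. Together with Lemma~\ref{lem:good} and the bound $m\le B^{0.005}$, this shows that \textit{(a)} fails with probability $O(B^{-0.005})$.

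To take a union bound over the short relations, we describe them independently of $p$. A \emph{pattern} is an array $A=(A_{e,S})$, indexed by $e\in E$ and $S\subseteq[J]$, of Gaussian integers of absolute value at most $R^2$. The number of patterns is at most
\[(10R^4)^{m2^J}=2^{O(B^{0.965})}.\]
A pattern defines functions $\varphi_e:\ZZ[i]\to\ZZ[i]$. If $z$ has good norm, then in the notation of \eqref{eq:factor} we put
\[\varphi_e(z)=\sum_{S\subseteq[j]}A_{e,S}\,\pi^S,\]
and otherwise we put $\varphi_e(z)=0$. If \textit{(a)} holds, then every short relation $\alpha$ arises from a pattern, in the sense that $w_e(\alpha)=\varphi_e(z_e)$ for all $e$. We choose this pattern so that $A_{e,S}=0$ for all $S$ whenever $\alpha$ vanishes on the candidates of $e$.

Next we separate the huge primes. If $q_1,\ldots,q_t$ are the huge ones among $q_1,\ldots,q_j$, write $z=h\pi_1\cdots\pi_t$. Then $|h|^2\le2^{B^{0.98}}$, and $h$ determines the sequence $\pi_{t+1},\ldots,\pi_j$. Collecting terms, we obtain
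\[\varphi_e(z)=\psi(\pi_1,\ldots,\pi_t),\]
where $\psi$ is a form that depends only on $A,e,t$ and $h$. Its coefficients have absolute value at most $2^JR^2|h|\le2^{B^{0.98}}$. We call this the form of $e$ at $z$.

\emph{Case 1: the form of some edge $e$ at $z_e$ is twisted.} In this case $2\le t\le J$. Fix $A$, $e$ and $t$, and apply Theorem~\ref{thm:twist} with $L=2^{B^{0.97}/2}$, taking for $\mathcal H$ the set of those $h$ that give a twisted form. The probability that \textit{(a)} holds and some pattern with $\sum_f\varphi_f(z_f)=0$ falls under this case is at most
\[2^{O(B^{0.965})}\cdot mJ\cdot(KB)^J\cdot2^{-B^{0.97}/20}=O(B^{-1}).\]

\emph{Case 2: no edge has a twisted form.} Now for each edge we have
\[\varphi_e(z_e)=\gamma\,\pi_1\cdots\pi_t+\gamma'\,\bar\pi_1\cdots\bar\pi_t=\lambda_ez_e+\mu_e\bar z_e,\qquad\lambda_e=\frac{\gamma}{h},\quad\mu_e=\frac{\gamma'}{\bar h},\]
where we take $\gamma'=0$ if $t=0$. The Gaussian integers $\gamma,\gamma',h$ have absolute value at most $2^{B^{0.98}}$. Hence $(\lambda,\mu)$ belongs to a fixed set of size $2^{O(mB^{0.98})}=2^{O(B^{0.985})}$. By Lemma~\ref{lem:linear}, with probability at least $1-2^{O(B^{0.985})-B}$, every pair in this set that satisfies $\sum_e(\lambda_ez_e+\mu_e\bar z_e)=0$ consists of two circulations. Finally, if $A_{e,S}=0$ for all $S$, then $\gamma=\gamma'=0$.
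\end{proof}

\subsection{The algorithm}

For $F\subseteq E$, let $W(F)\subseteq\QQ(i)^E$ be the space spanned by the vectors $(\lambda_ez_e)_{e\in E}$ and $(\lambda_e\bar z_e)_{e\in E}$, where $\lambda$ ranges over the circulations supported on $F$.

\begin{lemma}\label{lem:W}
Suppose that $p$ has the properties in Theorem~\ref{thm:short}. For every $F\subseteq E$, a basis of $W(F)$ can be computed in polynomial time from $B$ and the factorizations of the numbers $\ell_e$, $e\in F$. The graph $G$ is not needed for this.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:LLL} to the candidates of the edges in $F$, with the bound $R$, and take the span of the edge weight vectors of the resulting relations. The number of candidates is $D\le m2^J\le B^{0.455}$. Thus $2^DR\le R^2$, and all of these relations are short. By Theorem~\ref{thm:short}, the span is contained in $W(F)$.

Conversely, let $c\in\{0,\pm1\}^E$ be the signed incidence vector of a cycle in $F$. By \eqref{eq:factor}, the identities $\sum_ec_ez_e=0$ and $\sum_ec_e\bar z_e=0$ give relations of norm at most $\sqrt m\,2^{B^{0.51}/2}\le R$. Their edge weight vectors are $(c_ez_e)$ and $(c_e\bar z_e)$, so these vectors lie in the computed span. As the cycle varies, they span $W(F)$.
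\end{proof}

We can now prove our main result. The step from $W(F)$ to the distances follows the pattern of Connelly's stress argument~\cite{Con}: linear data determine the framework up to an affine map, and the edge lengths then determine the metric. The recovery of the graph from its cycle matroid is as in~\cite{CGT}.

\begin{theorem}\label{thm:main} \emph{(Reconstruction theorem.)}\newline
There is a deterministic algorithm, running in time polynomial in $m$ and $B$, with the following property. Let $G$ be any graph with $m$ edges, let $B\ge m^{200}$, and let $p$ be a random grid realization of $G$. The algorithm receives $B$ and the squared edge lengths, together with their prime factorizations. With probability $1-O(B^{-1/200})$, both of the following hold.
\begin{enumerate}
\item If the algorithm also receives $G$ and the edge to which each length belongs, then it outputs $|p(u)-p(v)|^2$ for every pair $u,v$ that is adjacent or satisfies $\kappa_G(u,v)\ge2$.
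\item If $G$ is $3$-connected and the algorithm receives only the list of lengths, in any order, then it outputs $G$ up to isomorphism, together with all the squared distances $|p(u)-p(v)|^2$.
\end{enumerate}
\end{theorem}
\begin{proof}
The algorithm stops if some length is zero, is divisible by the square of a large prime, or has more than $J$ large prime divisors. This keeps its running time polynomial on all inputs. We show that it succeeds whenever $p$ has the properties in Theorem~\ref{thm:short}.

\textit{(a)} Find a cycle $F$ through $u$ and $v$. Let $y=(y_e)_{e\in F}$ be the vector of its sides, directed consistently around the cycle. Then $W(F)$ is spanned by $y$ and $\bar y$, or equivalently by $\re y$ and $\im y$. It has dimension two, since the sides are not parallel, and its basis in reduced echelon form is rational. We compute this basis by Lemma~\ref{lem:W}.

View the basis as a matrix with two rows, and let $s_e\in\QQ^2$ be its column indexed by $e\in F$. There is an invertible real $2\times2$ matrix $M$ such that $y_e=Ms_e$ for all $e\in F$. The symmetric matrix $Q=M^TM$ satisfies the linear equations
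\[s_e^TQs_e=\ell_e,\qquad e\in F.\]
These equations determine $Q$, because $F$ has at least three pairwise nonparallel sides. If $s$ is the sum of the vectors $s_e$ along one of the two $u,v$-paths in $F$, then $|p(u)-p(v)|^2=s^TQs$.

\textit{(b)} Identify the edges with the positions in the list. We grow a spanning tree greedily. Given the current forest $F$ and a new edge $e$, compute $W(F+e)$. This space is zero if $F+e$ is a forest. Otherwise its support is the unique cycle in $F+e$. We thus obtain a spanning tree and all of its fundamental cycles, and these determine the cycle matroid of $G$. A graph with these fundamental cycles can be constructed in polynomial time~\cite{BW}. By Whitney's theorem~\cite[Section 5.3]{Oxley}, a $3$-connected graph is determined by its cycle matroid, up to an isomorphism that respects the names of the edges. We have therefore recovered $G$ and the labels, and \textit{(a)} applies to every pair.
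\end{proof}

\section{Applications}

We start with the consequences of Theorem~\ref{thm:main} for global rigidity. Integers can be factored in quantum polynomial time with bounded error~\cite{Shor}, which gives the following.

\begin{corollary}\label{cor:quantum} \emph{(Computing globally linked distances.)}\newline
Let $B\ge m^{200}$. For all but a fraction $O(B^{-1/200})$ of the realizations $p:V\to\Lambda_N$, the following can be done in quantum polynomial time with bounded error.
\begin{enumerate}
\item Given $G$ and its squared edge lengths, compute the squared distance of every pair that is globally linked in $\RR^2$, and in particular of every $2$-stress-linked pair.
\item If $G$ is globally $2$-rigid and has at least four vertices, recover $G$ and $p$, up to isomorphism and congruence, from the unlabeled squared edge lengths.
\end{enumerate}
\end{corollary}

\subsection{Globally linked pairs on the grid}

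Theorem~\ref{thm:main} computes many distances that are not determined over the reals. Let us say that $\{u,v\}$ is \emph{globally linked in $(G,p)$ on the grid} if its distance is the same in every equivalent realization $p':V\to\ZZ[i]$. The condition in the next theorem is the one that characterizes globally linked pairs in $\RR^1$; see~\cite{Gar}.

\begin{theorem}\label{thm:linked} \emph{(Characterization of globally linked pairs on the grid.)}\newline
Let $B\ge m^{200}$ and let $p$ be a random grid realization of $G$. With probability $1-O(B^{-1/200})$, a pair $\{u,v\}$ is globally linked in $(G,p)$ on the grid if and only if $uv\in E$ or $\kappa_G(u,v)\ge2$.
\end{theorem}
\begin{proof}
Assume the properties in Theorem~\ref{thm:short}. Let $F$ be a cycle through $u$ and $v$, and let $y$ and $y'$ be its directed sides in $p$ and in an equivalent realization $p':V\to\ZZ[i]$. Applying \eqref{eq:factor} to each $y'_e$ turns $\sum_{e\in F}y'_e=0$ into a short relation. Hence $y'=\lambda y+\mu\bar y$ for some scalars $\lambda,\mu$. The real linear map $z\mapsto\lambda z+\mu\bar z$ preserves the lengths of three pairwise nonparallel vectors, so it is an isometry. It follows that the distance of $u$ and $v$ is the same in $p$ and $p'$.

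For the converse, let $u$ and $v$ be nonadjacent with $\kappa_G(u,v)\le1$. If they lie in different components, translate one component. Otherwise some vertex $x$ separates them. Rotate the component of $G-x$ that contains $v$ about $p(x)$ by multiples of $90^\circ$. Since $p(u)$ and $p(v)$ differ from $p(x)$, one of these rotations changes their distance.
\end{proof}

\subsection{A classical algorithm for rigid graphs}

For rigid graphs it suffices to consider cycles of logarithmic length. This allows a much smaller grid, on which factoring and exhaustive search are both affordable. In this subsection we drop the assumption that $B\ge m^{200}$.

\begin{theorem}\label{thm:classical} \emph{(Classical reconstruction of rigid frameworks.)}\newline
There are a constant $C$ and a classical randomized algorithm with the following property. Let $G$ be a graph on $n\ge16$ vertices that is rigid in the plane, let $B\ge C\log^2n\log\log n$, and let $p$ be a random grid realization of $G$. Given $G$, $B$ and the squared edge lengths, the algorithm outputs all the squared distances $|p(u)-p(v)|^2$ with probability $1-O(1/n)$. Its expected running time is
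\[n^{O(\log B)}\cdot2^{O(\sqrt{B\log B})}.\]
In particular, if $B=\lceil C\log^2n\log\log n\rceil$, then the expected running time is $n^{O(\log\log n)}$.
\end{theorem}

We need two lemmas. Let us enlarge the constant $K$ of Theorem~\ref{thm:twist} so that $K\ge2$ and the expectation in Lemma~\ref{lem:norm}(b) is at most $KB$.

\begin{lemma}\label{lem:polygon} \emph{(Short random polygons.)}\newline
Let $n$ and $B$ be as in Theorem~\ref{thm:classical}, with $C$ sufficiently large, and let $3\le k\le8\log n$. Let $y_1,\ldots,y_k$ be the directed sides of a random grid realization of a cycle of length $k$, and put $M=n^6(KB)^k$. With probability $1-O(n^{-3})$, the following hold.
\begin{enumerate}
\item $\prod_jr(|y_j|^2)\le M$.
\item If $y'\in\ZZ[i]^k$ satisfies $\sum_jy'_j=0$ and $|y'_j|=|y_j|$ for all $j$, then $y'=\lambda y$ or $y'=\lambda\bar y$ for some $\lambda$ with $|\lambda|=1$.
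\end{enumerate}
\end{lemma}
\begin{proof}
Exposing the vertices one at a time shows that $\prod_{j<k}r(|y_j|^2)$ has expectation at most $(KB)^{k-1}$. Markov's inequality, applied to this product and to $r(|y_k|^2)$, gives \textit{(a)} with probability at least $1-2n^{-3}$. We may also assume that all sides are nonzero.

Put $L=M^{40}$. Given $y'$ as in \textit{(b)}, use Lemma~\ref{lem:norm}(a) to write $y_j=x_jx'_j$ and $y'_j=\varepsilon_jx_j\bar x'_j$.

Suppose first that $|x_j|,|x'_j|>L$ for some $j$. Fix an ordering of the Gaussian integers of each norm. For $f\ne j$, let $\iota_f$ be the position of $y'_f$ in this ordering. By \textit{(a)} we have $\prod_f\iota_f\le M$, and the number of such index vectors is at most
\[\sum_\iota\Big(M\big/\prod_f\iota_f\Big)^2\le2^kM^2,\]
where the sum is over all vectors of positive integers. Fix $j$, $\varepsilon_j$ and $\iota$. Let $\varphi_f(z)$ be the Gaussian integer of norm $|z|^2$ in position $\iota_f$, or $0$ if there is none. Apply Theorem~\ref{thm:twist} with $t=2$, $\mathcal H=\{1\}$ and $\psi_1(x,x')=\varepsilon_jx\bar x'$. The total probability of this case is at most
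\[4k\cdot2^kM^2\cdot(KB)^2M^{-4}\le4kn^{-12}.\]

Otherwise, for each $j$ we have $y'_j=\lambda_jy_j+\mu_j\bar y_j$, where $(\lambda_j,\mu_j)$ is either $(\varepsilon_j\bar x'_j/x'_j,\,0)$ with $|x'_j|\le L$, or $(0,\,\varepsilon_jx_j/\bar x_j)$ with $|x_j|\le L$. There are at most $(72L^2)^k=2^{O(\log^2n\log B)}$ possibilities for $(\lambda,\mu)$. If $C$ is large enough, this is at most $Nn^{-3}$. By Lemma~\ref{lem:linear}, with probability at least $1-n^{-3}$ only pairs of circulations can occur. A circulation on a directed cycle is constant, and \textit{(b)} follows.
\end{proof}

\begin{lemma}\label{lem:cycles} \emph{(Short cycles in rigid graphs.)}\newline
Let $H$ be a graph on $n\ge16$ vertices that is rigid in the plane. If the vertex set of every cycle of length at most $8\log n$ is a clique, then $H$ is complete.
\end{lemma}
\begin{proof}
Suppose that $H$ has maximal cliques $X_1,\ldots,X_b$ with $b\ge2$. No two of them share two vertices, since the hypothesis on $4$-cycles would make their union a clique. Call a vertex \emph{shared} if it lies in at least two of them. Since $H$ is $2$-connected, each $X_j$ contains at least two shared vertices. Let $\Gamma$ be the bipartite incidence graph of the shared vertices and the maximal cliques. It has minimum degree at least two. Suppose that there are $n'$ shared vertices and that $\Gamma$ has $I$ edges, and put $\nu=n'+b\le n^2$.

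We claim that $\Gamma$ has a cycle of length $2k$ with $k\le8\log n$. This is clear if $b\le5$, so let $b\ge6$. Rigidity gives $2n-3\le\sum_j(2|X_j|-3)$. Discarding the vertices that are not shared, we obtain $2n'-3\le2I-3b$, and hence $I-\nu\ge(b-3)/2\ge b/4$. Also $I\ge2n'$, so $I-\nu\ge n'-b$. Combining these bounds gives $9(I-\nu)\ge\nu$. Thus $\Gamma$ has average degree at least $20/9$. A graph with average degree $\bar d\ge2$ and girth $2k$ has at least $(\bar d-1)^{k-1}$ vertices~\cite{AHL}. If $2k$ is the girth of $\Gamma$, then $(11/9)^{k-1}\le n^2$, so $k\le1+7\log n$, as claimed.

We have $k\ge3$, because no two maximal cliques share two vertices. The $k$ shared vertices on our cycle form a cycle in $H$, so they lie in a maximal clique. This clique meets each of $k$ distinct maximal cliques in at least two vertices, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
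We maintain a graph $H\supseteq G$ on $V$ for which all squared edge lengths are known, starting with $H=G$. If $H$ is not complete, then by Lemma~\ref{lem:cycles} some nonadjacent pair lies on a cycle of length $k\le8\log n$. Such a cycle can be found by a minimum cost flow computation for each pair. We choose one by a fixed rule that does not use the lengths.

Factor the squared side lengths of the cycle, and list the Gaussian integers having these norms. Stop if the product of the list sizes exceeds $n^6(KB)^k$. Otherwise search for one element of each list such that the sum is zero. Use the resulting polygon to compute the squared lengths of all chords of the cycle, and add the chords to $H$. Stop also if there is no such polygon, or if some squared length is zero or exceeds $2N^2$.

There are at most $n^2$ rounds, and the sequence of cycles depends only on $G$. By Lemma~\ref{lem:polygon}, all rounds give the correct distances with probability $1-O(1/n)$. The searches take time $n^{O(\log B)}$. We factor $O(n^3)$ integers of $O(B)$ bits, each in expected time $2^{O(\sqrt{B\log B})}$ by the algorithm of Lenstra and Pomerance~\cite{LP}.
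\end{proof}

\section{Concluding remarks}

In this paper we showed that, for exact data from a random grid realization, the distances that global rigidity theory determines in the plane can also be computed. The algorithm runs in polynomial time apart from factoring, and it applies to every graph. Three questions remain.

The first is whether factoring can be avoided. We do not know a classical polynomial-time algorithm for all globally $2$-rigid graphs on grids with polynomially many bits. We also do not know whether the problem is as hard as factoring. Nor have we optimized the exponent in the condition $B\ge m^{200}$.

The second concerns approximate data. The one-dimensional algorithm of~\cite{CGT} tolerates small errors. Ours does not, since changing a squared length by one destroys its factorization. Whether a random real realization of every globally $2$-rigid graph can be recovered in polynomial time from sufficiently accurate lengths is still open.

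The third is the case of higher dimensions. A typical squared length in the plane has only polynomially many representations, in terms of its number of bits. In $\ZZ^3$ it has exponentially many, and we know of no substitute for the candidate sets of Section~\ref{sec:short}.

\appendix
\section{Proofs for Sections 3 and 4}

\begin{proof}[Proof of Lemma~\ref{lem:sieve}]
We use the large sieve inequality~\cite{MV}. It states that if the real numbers $\theta_j$ are at least $\delta$ apart modulo $1$, and $X'$ is a set of consecutive integers, then
\[\sum_j\Big|\sum_{x'\in X'}b_{x'}\ee(\theta_jx')\Big|^2\le(|X'|+\delta^{-1})\sum_{x'\in X'}|b_{x'}|^2.\]
By Dirichlet's theorem there is a reduced fraction $a/q$ with $q\le L$ and $|M-a/q|\le1/(qL)\le q^{-2}$. Since $M$ is not $L$-major, we have $q>L^{1/5}$.

Split $X$ into at most $3|X|/q$ blocks, each of at most $\lfloor q/2\rfloor+1$ consecutive integers. Within a block, the numbers $Mx$ are at least $1/q-(q/2)q^{-2}=1/(2q)$ apart modulo $1$. The Cauchy--Schwarz inequality in $x$, followed by the large sieve on each block, bounds the square of our sum by
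\[|X|\cdot\frac{3|X|}{q}\cdot(|X'|+2q)|X'|\le\frac{9|X|^2|X'|^2}{q}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Write $z=z_e$, $\ell=\ell_e$ and $\sigma=\lceil B^{0.5}\rceil$. The probability that $z=0$ is $N^{-2}$, and we restrict all events and expectations below to $z\ne0$. Sums and products over $\pi$ run over Gaussian primes up to units. We use Mertens' estimates
\[\sum_{|\pi|^2\le x}\frac1{|\pi|^2}=\ln\ln x+O(1),\qquad\sum_{|\pi|^2\le x}\frac{\log|\pi|^2}{|\pi|^2}=O(\log x).\]

\textit{(a)} If $q^2\mid\ell$, then $z$ is divisible by a Gaussian integer of norm $q^2$, and up to units there are at most three of these. By \eqref{eq:div}, the probability that this happens for some large $q$ is at most $\sum_{q>2^\sigma}54q^{-2}=O(2^{-\sigma})$.

\textit{(b)} Let $\omega$ be the number of Gaussian primes of norm greater than $2^\sigma$ that divide $z$. It is at least the number of large prime divisors of $\ell$. Expand $2^{\omega/2}=(1+(\sqrt2-1))^\omega$ as a sum over sets of such primes. By \eqref{eq:div}, its expectation is at most
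\[18\prod_{2^\sigma<|\pi|^2\le2N^2}\Big(1+\frac{\sqrt2-1}{|\pi|^2}\Big)=O\big((B/\sigma)^{\sqrt2-1}\big)=O(B^{0.208}).\]
If $\omega>J$, then $2^{\omega/2}>B^{0.225}$. By Markov's inequality, this has probability $O(B^{-0.017})$.

\textit{(c)} and \textit{(d)} Let $\ell^{(y)}$ be the greatest divisor of $\ell$ whose prime factors are at most $y$. By \eqref{eq:div}, the expectation of $\log\ell^{(y)}$ is at most
\[\sum_{|\pi|^2\le y^2}\sum_{k\ge1}\frac{18\log|\pi|^2}{|\pi|^{2k}}=O(\log y).\]
Applying Markov's inequality with $\log y=\sigma$ and with $\log y=B^{0.97}$ shows that each of the two conditions fails with probability $O(B^{-0.01})$.
\end{proof}

\end{document}
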